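# The Sidorenko property of tournaments without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T[a,b,c]$ be the blow-up of the cyclic triangle with transitive parts of sizes $a,b,c$. Král', Krnc, Kučerák, Lidický and Volec proved that, among nearly regular tournaments, its density is minimized by a random tournament. We extend their theorem to all host tournaments, measuring regularity by the density of cyclic triangles. For all $a,b,c$ we determine the minimum density of $T[a,b,c]$ up to a constant factor at every triangle density, and we find its exact first-order term at the regular end. For $T[1,1,c]$ we prove a sharp inequality and find all equality cases. In particular, $t(C_4)\ge\sqrt2\,t(C_3)^{3/2}$, which proves the Linial–Morgenstern conjecture at every triangle density $1/(8k^2)$.

## 1. Introduction

A *tournamenton* is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. For an oriented graph $F$ with $e(F)$ arcs, put
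$$t(F,W)=\int\prod_{ij\in E(F)}W(x_i,x_j)\,dx,\qquad \rho(F,W)=2^{e(F)}t(F,W).$$
Thus $\rho=1$ for the random tournament $W\equiv\frac12$. We use the notation $t(F,\cdot)$ for other bounded kernels too. An $N$-vertex tournament defines a tournamenton with the same densities up to $O_F(1/N)$, so our inequalities transfer to finite tournaments.

Write
$$U=2W-1,\qquad u(x)=\int U(x,y)\,dy,\qquad K(x,y)=\int U(x,z)U(y,z)\,dz,$$
$$v=\int u^2=\iint K,\qquad q=q(W)=\iint K^2\le 1 .$$
The number $q^{1/4}$ is the Schatten $4$-norm of the operator $U$. It bounds the operator norm and the cut norm of $U$, and it vanishes only if $W=\frac12$ almost everywhere. Let $C_\ell$ be the directed $\ell$-cycle. Expanding in $U$ gives
$$\tau(W):=8\,t(C_3,W)=1-3v .$$
Hence $\tau(W)=1$ exactly when $W$ is *regular*, that is, $u=0$ almost everywhere. For a tournament $H$ and $0<\tau\le1$, define
$$m_H(\tau)=\inf\{\rho(H,W):\tau(W)\ge\tau\}.$$

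Let $C[a,b,c]$ have independent classes $A,B,C$ of sizes $a,b,c\geq1$ and all arcs $A\to B\to C\to A$. Adding a transitive tournament inside each class gives $T[a,b,c]$.

### Previous results

Answering questions of Noel, Ranganathan and Simbaqueba [2], Král', Krnc, Kučerák, Lidický and Volec proved the following.

**Theorem A** ([1, Theorems 1, 7 and 12]). *If $H=T[a,b,c]$ and $W$ is regular, then $\rho(H,W)\ge1$. When $a+b+c\ge4$, equality holds only for $W=\frac12$ almost everywhere. Every other non-transitive tournament has density zero in some regular tournamenton.*

Transitive tournaments have $m_H\equiv1$ (see [3]), and $m_{C_3}(\tau)=\tau$. By Theorem A, all other tournaments have $m_H\equiv0$, except for $T[a,b,c]$ with $a+b+c\ge4$. For these, Theorem A gives the single value $m_H(1)=1$. To our knowledge, the best results for $\tau<1$ are the following.

* Fox and Sudakov [4] showed that large tournaments far from transitive contain $T[k,k,k]$. Long [5] and Girão and Narayanan [6] improved the quantitative bounds. By sampling, these results give lower bounds on $m_H(\tau)$ that are polynomial in $\tau$, but they do not determine its order.
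* One has $\rho(T[1,1,2],W)=16\,t(C_4,W)$. Linial and Morgenstern [7] conjectured that, given $t(C_3,W)$, this is minimized by a blow-up of a transitive tournament with randomly oriented parts, all of equal size except for one smaller part. They proved $t(C_4)\ge12t(C_3)^2/(1+16t(C_3))$. Chan, Grzesik, Král' and Noel [8] proved the conjecture for $\tau\ge1/9$. Ma and Tang [9] treated longer cycles for $\tau$ near $1$.

### New results

Implied constants depend only on $H$ unless indicated otherwise. By rotating the classes, we may always assume that $c$ is the largest of $a,b,c$.

**Theorem 1.** *Let $H=T[a,b,c]$, where $n=a+b+c\ge4$ and $c=\max\{a,b,c\}$.*

**(i)** *There is $\Gamma=\Gamma(H)>0$ such that every tournamenton $W$ satisfies*
$$\rho(H,W)\ \ge\ \bigl(1+\tfrac12q(W)\bigr)\,\tau(W)^{\Gamma}.$$

**(ii)** *Uniformly for $0<\tau\le1$,*
$$m_H(\tau)\asymp\begin{cases}\tau^{ab}&\text{if }2ab>n-1,\\ \tau^{ab}\big/\bigl(\log(2/\tau)\bigr)^{ab-1}&\text{if }2ab=n-1,\\ \tau^{(n-1)/2}&\text{if }2ab<n-1.\end{cases}$$

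**(iii)** *Let $d_j^+$ and $d_j^-$ be the out- and in-degrees in $H$, and put*
$$\psi_H(s)=\sum_{j\in V(H)}\Bigl((1+s)^{d_j^+}(1-s)^{d_j^-}-1\Bigr),\qquad \kappa_H=\sup_{0<|s|\le1}\frac{-\psi_H(s)}{3s^2}.$$
*Then $m_H(\tau)=1-\kappa_H(1-\tau)+o(1-\tau)$ as $\tau\to1$.*

The case $\tau(W)=1$ of (i) contains both the inequality and the forcing statement of Theorem A, and adds a stability term. This term has the right order, since $\rho(H,W)-1=O(q)$ for regular $W$ (see Section 6). The logarithm in (ii) appears already on five vertices: $m_{T[1,2,2]}(\tau)\asymp\tau^2/\log(2/\tau)$.

Call $W$ a *balanced $k$-blow-up* if $[0,1]$ has a partition into sets $X_1,\dots,X_k$ of measure $1/k$ such that, almost everywhere, $W=\frac12$ on each $X_i^2$ and $W=1$ on $X_i\times X_j$ for $i>j$. A strongly connected $n$-vertex $F$ then has $\rho(F,W)=k^{-(n-1)}$. In particular, $\tau(W)=k^{-2}$.

**Theorem 2.** *For every $c\ge2$ and every tournamenton $W$,*
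$$\rho(T[1,1,c],W)\ge\tau(W)^{(c+1)/2}\qquad\text{and}\qquad t(C_4,W)\ge\sqrt2\;t(C_3,W)^{3/2}.$$
*If $\tau(W)>0$, equality holds in either inequality if and only if $W$ is a balanced $k$-blow-up for some $k$.*

For $H=T[1,1,c]$ this gives $m_H(k^{-2})=k^{-(c+1)}$ for every $k$, where Theorem A is the case $k=1$. Taking $k=\lfloor\tau^{-1/2}\rfloor$ gives
$$m_H(\tau)=\bigl(1+O(\sqrt\tau)\bigr)\,\tau^{(c+1)/2}\qquad\text{for all }0<\tau\le 1.$$
Theorem 2 proves the Linial–Morgenstern conjecture at every point $\tau=k^{-2}$; this was known for $k\le3$. At all other points it proves the conjectured bound up to a factor $1+O(\sqrt\tau)$. We do not prove the exact conjecture between these points.

## 2. Preliminaries

Reversing all arcs turns $T[a,b,c]$ into $T[b,a,c]$ and preserves $\tau$, $q$ and $\kappa_H$. So we assume $a\le b\le c$. Then $c\ge2$. We often omit $W$ from the notation, and write $t_\ell=t(C_\ell,W)$.

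Put $d(x)=\int W(x,y)\,dy=(1+u(x))/2$ and $G(x,y)=\int W(x,z)W(z,y)\,dz$. Expanding gives
$$4G(y,x)=1-K(x,y)+u(y)-u(x),\qquad G(y,x)-G(x,y)=d(y)-d(x).\tag{1}$$

We use two facts from [1], both proved there for arbitrary tournamentons. The first is [1, Lemma 11] applied to each of the three classes:
$$\rho(T[a,b,c])\ge\rho(C[a,b,c]).\tag{2}$$

For the second, fix $z\in[0,1]^c$ and let $\alpha(x)=\prod_iW(z_i,x)$ and $\beta(y)=\prod_iW(y,z_i)$. Set
$$N^+(z)=\int\alpha,\qquad N^-(z)=\int\beta,\qquad D(z)=\frac{\iint\alpha(x)W(x,y)\beta(y)\,dx\,dy}{N^+(z)N^-(z)},$$
with $D=0$ if the denominator vanishes. Then $t(C[1,1,c])=\int N^+N^-D$. Two applications of Jensen's inequality, for the weights $\alpha$ and $\beta$, give [1, Lemma 9]:
$$t(C[a,b,c])\ge\int (N^+)^a(N^-)^bD^{ab}.$$

Since $N^\pm\le1$, one more application of Jensen's inequality yields
$$t(C[a,b,c])\ge t(C[1,1,c])^{ab}.\tag{3}$$
This derivation of (3) is valid on any probability space, with three arbitrary $[0,1]$-valued kernels on the three types of arcs.

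As in [1], we may also apply Hölder's inequality to
$$N^+N^-D=\bigl((N^+)^a(N^-)^bD^{ab}\bigr)^{\frac1{ab}}\,(N^+N^-)^{1-\frac1a}\,(N^+)^{\frac1a-\frac1b}.$$
The three outer exponents are nonnegative and sum to at most $1$. After normalization we obtain
$$\rho(C[1,1,c])^{ab}\le\rho(C[a,b,c])\,P^{ab-b}S^{b-a},\qquad P=\iint(4G)^c,\quad S=\int(1-u)^c.\tag{4}$$

## 3. The sharp inequality: proof of Theorem 2

We reduce the theorem to an inequality for the degree distribution. Its proof uses Poisson summation in the manner of the linear programming bounds for packings [10]. Write $s_+=\max\{s,0\}$.

**Lemma 3.** *Let $\xi,\xi'$ be independent, identically distributed random variables in $[0,1]$. Put $\delta=|\xi-\xi'|$ and $Q=\frac12\mathbb E(\delta^2-\delta+\frac16)$. For every $\omega>0$,*
$$\mathbb E\,(1-\delta/\omega)_+^3\le\frac\omega2+\frac{6Q}{\omega}.$$

*Proof.* Let $\mu_m=\mathbb E\,e^{2\pi im(\xi-\xi')}=|\mathbb E\,e^{2\pi im\xi}|^2\ge0$. The Fourier series
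$$\tfrac12\bigl(s^2-|s|+\tfrac16\bigr)=\sum_{m\ne0}\frac{e^{2\pi ims}}{(2\pi m)^2}\qquad(|s|\le1)$$
gives $Q=\sum_{m\ne0}\mu_m/(2\pi m)^2$.

Let $\Psi(s)=(1-|s|/\omega)_+^3$. Then $\widehat\Psi(0)=\omega/2$. For $m\ne0$, two integrations by parts give
$$\widehat\Psi(m)=\frac{6}{\omega(2\pi m)^2}\left(1-\frac{\sin^2(\pi m\omega)}{(\pi m\omega)^2}\right)\le\frac6{\omega(2\pi m)^2}.$$
Since $\Psi\ge0$, Poisson summation yields
$$\mathbb E\,\Psi(\xi-\xi')\le\mathbb E\sum_{j\in\mathbb Z}\Psi(\xi-\xi'+j)=\sum_{m\in\mathbb Z}\widehat\Psi(m)\mu_m\le\frac\omega2+\frac{6Q}\omega.\qquad\square$$

**Four identities.** Choose a random arc $(x,y)$ with probability density $2W(x,y)$. A symmetric function of $(x,y)$ then has the same distribution as under the uniform measure. Put
$$\delta=|d(x)-d(y)|,\qquad g=\min\{G(x,y),G(y,x)\},\qquad R=G(y,x).$$
Both $\delta$ and $g$ are symmetric, so Lemma 3 applies to $\delta$. By (1), $R\in\{g,g+\delta\}$. With $Q$ as in Lemma 3, we claim that
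$$\mathbb ER=2t_3,\qquad \mathbb E\,g(g+\delta)=t_4,\qquad\mathbb ER^2=t_4,\qquad \mathbb Eg=\tfrac43t_3+Q.\tag{5}$$

The first two identities follow from the definitions. For the third, (1) gives
$$\mathbb ER^2-t_4=\mathbb E\bigl[R\,(d(y)-d(x))\bigr]=2\iiint W(x,y)W(y,z)W(z,x)\,(d(y)-d(x)),$$
and this is zero by cyclic symmetry. For the fourth, (1) gives
$$\mathbb Eg=\iint G-\tfrac12\mathbb E\delta=\tfrac14(1-v)-\tfrac12\mathbb E\delta.\tag{6}$$
This equals $\frac43t_3+Q$, because $t_3=(1-3v)/8$ and $\mathbb E\delta^2=v/2$.

**The inequality for $C_4$.** We may assume $\tau=\tau(W)>0$. Put $\omega=\sqrt\tau$ and $h=(3g+R)/4\ge0$. In both cases $R=g$ and $R=g+\delta$, we have
$$h\bigl(h+\tfrac34\delta\bigr)=\tfrac34\,g(g+\delta)+\tfrac14R^2 .$$
Therefore (5) gives
$$\mathbb E\,h\bigl(h+\tfrac34\delta\bigr)=t_4,\qquad\mathbb Eh=\tfrac32t_3+\tfrac34Q.$$

For $h\ge0$ and real $\lambda$, we have $h(h-\lambda)\ge-\lambda_+^2/4$. Taking $\lambda=\frac\omega2-\frac34\delta$ gives
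$$h\bigl(h+\tfrac34\delta\bigr)-\frac\omega2h\ \ge\ -\frac{\omega^2}{16}\Bigl(1-\frac{3\delta}{2\omega}\Bigr)_+^2\ \ge\ -\frac{\omega^2}{16}\Bigl(1-\frac\delta\omega\Bigr)_+^3.\tag{7}$$
The second step uses $(1-s)^3-(1-\frac32s)^2=s^2(\frac34-s)\geq 0$ for $0\le s\le\frac23$. That step is strict whenever $0<\delta<\omega$.

Take expectations in (7) and apply Lemma 3. The terms containing $Q$ cancel:
$$t_4\ge\frac\omega2\Bigl(\frac32t_3+\frac34Q\Bigr)-\frac{\omega^2}{16}\Bigl(\frac\omega2+\frac{6Q}\omega\Bigr)=\frac34\omega t_3-\frac{\omega^3}{32}=\frac{\omega^3}{16}.$$
Thus $16t_4\ge\tau^{3/2}$, which is the same as $t_4\ge\sqrt2\,t_3^{3/2}$.

**The inequality for $T[1,1,c]$.** We have $\rho(C[1,1,c])=\mathbb E(4R)^c$. By (2), Hölder's inequality and (5),
$$\rho(T[1,1,c])\ge\mathbb E(4R)^c\ge\frac{\bigl(\mathbb E(4R)^2\bigr)^{c-1}}{\bigl(\mathbb E(4R)\bigr)^{c-2}}=\frac{(16t_4)^{c-1}}{\tau^{c-2}}\ge\tau^{(c+1)/2}.$$

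**Equality.** Balanced blow-ups give equality. Conversely, equality in either inequality forces equality in (7) almost surely. So, almost surely, either $\delta=0$ and $h=\omega/4$, or $\delta\ge\omega$ and $h=0$.

Distinct points in the support of the distribution of $d$ are therefore at least $\omega$ apart. Up to a null set, $d$ thus has finitely many level sets $X_1,\dots,X_k$, each of positive measure. List them by increasing value of $d$. If $d(x)<d(y)$, then $R\ge\delta>0$ and so $h>0$. Hence $W=0$ almost everywhere on $X_i\times X_j$ for $i<j$.

It follows that the restriction of $W$ to $X_i$, with normalized measure, is regular. Let $K_i$ be its kernel $K$, which has mean zero. For almost all $x,y\in X_i$, only points $z\in X_i$ contribute to $G(x,y)$, and $G(x,y)=h=\omega/4$. By (1), $|X_i|(1-K_i)=\omega$ almost everywhere. Hence $K_i=0$ and $|X_i|=\omega$. Finally, $K_i=0$ forces $W=\frac12$ almost everywhere on $X_i^2$. $\square$

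## 4. The order of magnitude: proof of Theorem 1(ii)

Put $r=ab$.

### Lower bound

As in [4, 5], we order the vertices and study the arcs that go against the order. Densities are continuous in $L^1$, so we may assume that $W$ is a step function. After permuting the steps, we may assume that $d$ is nondecreasing. Call an arc $x\to y$ *upward* if $x<y$, and call $\ell=y-x$ its length. Let
$$L=\iint_{x<y}W(x,y)(y-x)\,dx\,dy.$$
Then
$$\int x\,d(x)\,dx=\iint_{x<y}\bigl(xW(x,y)+y(1-W(x,y))\bigr)=\tfrac13-L.$$
Since $d$ is nondecreasing, $\mathbb E\delta=2\int(2x-1)d(x)\,dx=\frac13-4L$. So (6) reads $\mathbb Eg=\frac23t_3+2L$. As $\mathbb Eg\le\mathbb ER=2t_3$, we get
$$L\le\tfrac23t_3.\tag{8}$$

Extend $W$ by zero outside $[0,1]^2$. For $x<y$, set
$$R^*(x,y)=\int_{x-\ell}^{y+\ell}W(y,z)W(z,x)\,dz\le3\ell.$$
In a cyclic triangle, the directed path from the lowest to the highest vertex consists of one or two upward arcs. One of them has length at least half the diameter of the triangle. By cyclic symmetry,
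$$\iint_{x<y}WR^*\ge t_3/3.$$
Call a pair $x<y$ *rich* if $R^*(x,y)\ge\ell/4$. By (8), the other pairs contribute at most $L/4\le t_3/6$ to this integral. So rich pairs contribute at least $t_3/6$.

For $w\in\{1,\frac12,\frac14,\dots\}$, let $V_w$ equal $W$ on the rich pairs with $w/2<\ell\le w$, and zero elsewhere. Put $p_w=w^{-1}\iint V_w\le1$. Since $R^*\le3w$ on these pairs,
$$t_3\le18\sum_wp_ww^2.\tag{9}$$

For each integer $0\le i<1/w$, let $V_{w,i}$ be the part of $V_w$ with $x\in[iw,(i+1)w)$. Put $p_{w,i}=w^{-2}\iint V_{w,i}$. The average of $p_{w,i}$ over $i$ is $p_w$. For a pair counted by $V_{w,i}$, the interval $I=[(i-1)w,(i+3)w]$ contains $[x-\ell,y+\ell]$, and $R^*(x,y)\ge w/8$.

Let $t_{w,i}$ be the integral defining $t(C[a,b,c])$, taken over $I^n$, with $V_{w,i}$ in place of $W$ on the arcs from $A$ to $B$. Applying (3) on $I$ with normalized measure gives
$$t_{w,i}\ge(4w)^n\left(\frac{p_{w,i}\,w^2\,(w/8)^c}{(4w)^{c+2}}\right)^{r}\gtrsim w^np_{w,i}^{\,r}.$$
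The position of any one arc from $A$ to $B$ determines $(w,i)$. So these integrals count disjoint sets of configurations. By (2) and convexity,
$$\rho(H)\gtrsim\sum_{w,i}t_{w,i}\gtrsim\Sigma,\qquad\text{where }\Sigma=\sum_ww^{n-1}p_w^{\,r}.$$

It remains to compare $\Sigma$ with (9). Note that $p_ww^2\le\min\{w^2,\ \Sigma^{1/r}w^{2-(n-1)/r}\}$.

* If $2r>n-1$, summing the second bound gives $t_3\lesssim\Sigma^{1/r}$.
* If $2r<n-1$, use the first bound for $w\le\Sigma^{1/(n-1)}$ and the second for larger $w$. This gives $t_3\lesssim\Sigma^{2/(n-1)}$.
* If $2r=n-1$, the scales with $w^2\le t_3/48$ contribute at most $t_3/2$ to the right side of (9). There are $O(\log(2/\tau(W)))$ other scales. Since $\Sigma=\sum_w(p_ww^2)^r$, convexity gives $\Sigma\gtrsim t_3^{\,r}/(\log(2/\tau(W)))^{r-1}$.

Each resulting bound is increasing in $\tau(W)=8t_3$. This proves the lower bounds on $m_H$.

### Upper bound

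Since $m_H\le1$, it suffices to consider small $\tau$. Note that $t(H)\le t(C[a,b,c])$. Also, $C[a,b,c]$ has $abc$ cyclic triangles and each arc lies in at most $c$ of them. So any set of arcs meeting all these triangles has at least $r$ elements.

**Case $2r<n-1$.** Take a balanced $k$-blow-up with $k=\lfloor\tau^{-1/2}\rfloor$.

**Case $2r>n-1$.** Take $W(x,y)=\varepsilon$ for $x<y$, so that $\tau(W)=4\varepsilon(1-\varepsilon)$. Every cyclic triangle has an upward arc, so $t(C[a,b,c])\le\varepsilon^r$. Choose $\varepsilon=\tau/2$.

**Case $2r=n-1$.** Let $\varepsilon=2^{-J}$ with $J$ a large integer, and take
$$W(x,y)=\min\Bigl\{\frac12,\frac{\varepsilon^2}{(y-x)^2}\Bigr\}\qquad(x<y).$$
Triangles whose third vertex lies between $x$ and $y$ give
$$t_3\ge\tfrac14\iint_{x<y}W(x,y)(y-x)\gtrsim\varepsilon^2J.$$
We claim that $t(C[a,b,c])\lesssim\varepsilon^{n-1}J$. Given the claim, choose $J$ so that $\tau(W)\ge\tau$ and $\varepsilon^2J\asymp\tau$. Then $J\asymp\log(2/\tau)$ and $\varepsilon^{n-1}J\asymp\tau^r/J^{r-1}$, as required.

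To prove the claim, fix the order of the $n$ vertices in $[0,1]$. For the $i$-th of the $n-1$ gaps between consecutive vertices, let $k_i\in\{0,\dots,J\}$ be the least value such that the gap is at most $2^{k_i}\varepsilon$. Fix the vector $(k_i)$ too.

For $1\le j\le J$, let $n_j$ be the number of gaps with $k_i\ge j$. These gaps cut the vertices into $n_j+1$ blocks. Let $e_j$ be the number of upward arcs of $C[a,b,c]$ joining different blocks.

The configurations under consideration have volume at most $\varepsilon^{n-1}2^{\sum k_i}=\varepsilon^{n-1}2^{\sum n_j}$. If the largest $k_i$ among the gaps spanned by an upward arc is $k$, then the arc has weight at most $4^{1-k}$ and is counted by exactly $e_1,\dots,e_k$. So these configurations contribute
$$O\bigl(\varepsilon^{n-1}\,2^{-\sum_j(2e_j-n_j)}\bigr).\tag{10}$$

We now show that $e_j\ge\min\{r,n_j\}$. If no block contains a cyclic triangle, then every cyclic triangle has an upward arc between different blocks, so $e_j\ge r$. Otherwise, fix a cyclic triangle inside a block. There are at least $n_j$ vertices outside that block. Each has both an in-neighbour and an out-neighbour in the triangle, and one of the two corresponding arcs is upward. So $e_j\ge n_j$.

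It follows that $2e_j-n_j\ge\min\{n-1-n_j,\,n_j\}$. This is nonnegative, and it is at least $1$ when $\min_i k_i<j\le\max_i k_i$. Hence (10) is $O(\varepsilon^{n-1}2^{-s})$, where $s=\max_i k_i-\min_i k_i$. At most $(J+1)(s+1)^{n-1}$ vectors $(k_i)$ have a given value of $s$. Summing over $s$ and over the $n!$ orders proves the claim. $\square$

## 5. Stability: proof of Theorem 1(i)

**Lemma 4.** *There is $\Gamma_0=\Gamma_0(H)\ge1$ such that every tournamenton $W$ satisfies*
$$\rho(H,W)\ge1+\tfrac12q-\Gamma_0\bigl(1-\tau(W)\bigr).$$

*Proof.* Let $M(x,y)=4G(y,x)\ge0$ and $\Delta(x,y)=u(y)-u(x)$. By (1), $M=1-K+\Delta$. Since $K$ is symmetric, $\Delta$ is antisymmetric and $\int u=0$, we have
$$\iint(M-1)=-v,\qquad\iint(M-1)^2=q+2v.$$
For $M\ge0$,
$$M^c-1-c(M-1)=(M-1)^2\sum_{j=0}^{c-2}(c-1-j)M^j\ge(c-1)(M-1)^2.$$
So the quantity $P=\iint M^c$ in (4) satisfies
$$P\ge1-cv+(c-1)(q+2v)\ge1+q.$$
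Also $S=1+O(v)$, because $\int u=0$.

Next, $\rho(C[1,1,c])=\iint(1+U)M^c$, and
$$M^c=(1-K)^c+c\Delta+O\bigl(|\Delta K|+\Delta^2\bigr).$$
We have $\iint U(1-K)^c=0$ by antisymmetry, and $\iint U\Delta=-2v$. By the Cauchy–Schwarz inequality,
$$\rho(C[1,1,c])=P+O\bigl(v+\sqrt{vq}\bigr).$$
Now (2), (4) and Bernoulli's inequality give
$$\rho(H)\ge P^b\Bigl(\frac{\rho(C[1,1,c])}{P}\Bigr)^{ab}S^{a-b}\ge(1+q)\Bigl(1-O\bigl(v+\sqrt{vq}\bigr)\Bigr)\ge1+\frac q2-O(v).$$
The last step uses $q\le1$ and the AM–GM inequality. Finally, $3v=1-\tau(W)$. $\square$

Write $\tau=\tau(W)$. If $\Gamma_0(1-\tau)\le\frac12$, then
$$1-\Gamma_0(1-\tau)\ge e^{-2\Gamma_0(1-\tau)}\ge\tau^{2\Gamma_0},$$
so Lemma 4 gives (i) for any $\Gamma\ge2\Gamma_0$.

Otherwise $\tau\le1-1/(2\Gamma_0)$. By (ii), $\rho(H)\gtrsim\tau^{ab+n}$. Throughout this range, that lower bound is at least $\frac32\tau^\Gamma\ge(1+\frac q2)\tau^\Gamma$ once $\Gamma$ is large enough. $\square$

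## 6. The exact slope: proof of Theorem 1(iii)

Since $\sum_j(d_j^+-d_j^-)=0$, we have $\psi_H(s)=O(s^2)$. Also $\psi_H(1)=-n$, because $H$ has no source. Hence $0<\kappa_H<\infty$.

### Upper bound

Fix $s$ with $0<|s|\le1$ and a set $X$ of measure $\theta$. Let $U=s$ on $X\times X^{\mathsf c}$, $U=-s$ on $X^{\mathsf c}\times X$, and $U=0$ elsewhere. Then
$$\tau(W)=1-3s^2\theta(1-\theta),\qquad\rho(H,W)=1+\theta\,\psi_H(s)+O(\theta^2).$$
Letting $\theta\to0$ and then optimizing over $s$ gives the upper bound.

### Lower bound

We expand around $W\equiv\frac12$, in the spirit of Lovász's local Sidorenko inequality [11]. Below, "leaf" and "star" refer to the underlying undirected graph.

**Lemma 5.** *Let $U$ be antisymmetric with $|U|\le1$. Let $F$ be a nonempty oriented graph without isolated vertices.*

(a) *If $F$ has no leaf, then $|t(F,U)|\le q$.*

(b) *If $F$ has a leaf and is not a star, then $|t(F,U)|\le q^{1/8}(v+q)$.*

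*Proof.* Reversing an arc only changes the sign of the integrand. We use three observations.

1. Integrating over the two ends of one arc, with all other variables fixed, gives absolute value at most $\|U\|_{\rm op}\le q^{1/4}$. This remains true if each variable is restricted to a measurable set.
2. Integrating over a vertex of degree $j$ replaces its $j$ arcs by a function of its neighbours with squared $L^2$-norm $\iint K^j$. This equals $v$ if $j=1$ and is at most $q$ if $j\ge2$.
3. If two adjacent vertices have the same other neighbours, then exchanging their variables negates the integrand. So integrating over both gives zero.

(a) If $F$ is complete, use observation 3. Otherwise, apply observation 2 to two nonadjacent vertices and use the Cauchy–Schwarz inequality.

(b) Delete a leaf with neighbour $x$, obtaining $F'$. Let $f(x)$ be the integral for $F'$ over all variables other than $x$. Then $t(F,U)=\pm\int uf$. Since $F$ is not a star, some arc of $F'$ avoids $x$. So $|f|\le q^{1/4}$ by observation 1.

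If $F'-x$ has two nonadjacent vertices, then observation 2 and the Cauchy–Schwarz inequality give $\int|f|\le v+q$. Therefore
$$|t(F,U)|^2\le v\int f^2\le q^{1/4}(v+q)^2 .$$

Suppose instead that $F'-x$ is complete. If two of its vertices are both adjacent or both nonadjacent to $x$, then $f=0$ by observation 3. Otherwise $F$ is a path with three arcs, and $t(F,U)=\pm\langle u,Uu\rangle=0$. $\square$

Expand $\rho(H,W)=t(H,1+U)$ as a sum over the subsets of arcs of $H$. Single arcs contribute zero, and the stars together contribute $\int\psi_H(u(x))\,dx$. Let $\Lambda(U)$ be the sum of $t(F,U)$ over the nonempty arc sets $F$ with no leaf. By Lemma 5(b),
$$\rho(H,W)=1+\int\psi_H(u(x))\,dx+\Lambda(U)+O\bigl(q^{1/8}(v+q)\bigr).\tag{11}$$
If $W$ is regular, every term with a leaf vanishes. Lemmas 4 and 5(a) then give
$$0\le\rho(H,W)-1=\Lambda(U)=O(q)\qquad\text{for regular }W.\tag{12}$$

Now let $W$ vary with $v\to0$. If $q\ge6\Gamma_0v$, then $\rho(H,W)\ge1$ by Lemma 4, and there is nothing to prove. So assume $q<6\Gamma_0v$. The error term in (11) is then $o(v)$, and
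$$\int\psi_H(u(x))\,dx\ge-3\kappa_Hv=-\kappa_H\bigl(1-\tau(W)\bigr).$$
It remains to prove $\Lambda(U)\ge-o(v)$. Fix $0<\eta<1$. We turn $U$ into a regular kernel in three steps.

**Step 1: remove vertices of atypical degree.** The set $X=\{x:|u(x)|>\eta\}$ has measure $\theta\le v/\eta^2$. Let $U_1$ equal $U$ on $X^{\mathsf c}\times X^{\mathsf c}$ and zero elsewhere.

For leafless $F$, the difference $t(F,U)-t(F,U_1)$ is the integral over configurations with some vertex in $X$. Split it according to the first such vertex. Some arc of $F$ avoids that vertex, so observation 1 gives
$$\Lambda(U)-\Lambda(U_1)=O(\theta q^{1/4})=O_\eta(v^{5/4}).$$

Let $u_1,v_1,q_1$ be the parameters of $U_1$. Then $|u_1|\le\eta+\theta$, and $v_1\le2v+2\theta^2=O_\eta(v)$. Also $q_1\le q$, because multiplying an operator by orthogonal projections does not increase its Schatten $4$-norm.

**Step 2: subtract the degrees.** Let
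$$U_2(x,y)=U_1(x,y)-u_1(x)+u_1(y).$$
This kernel is antisymmetric and has zero row integrals. It is the compression of $U_1$ to the functions of mean zero, so its Schatten $4$-norm is at most $q^{1/4}$. For small $v$, we have $|U_2|\le1+3\eta$.

Expand $t(F,U_2)$ for leafless $F$. Each term other than $t(F,U_1)$ has the form $\pm t(F^*,U_1)$. Here $F^*$ arises from $F$ by moving one end of each of some arcs to a new leaf and then deleting isolated vertices. No vertex meets all arcs of $F$, so $F^*$ is not a star. By Lemma 5(b),
$$\Lambda(U_2)-\Lambda(U_1)=O_\eta(v^{9/8}).$$

**Step 3: rescale.** Let $U_3=U_2/(1+3\eta)$. Then $(1+U_3)/2$ is a regular tournamenton, so $\Lambda(U_3)\ge0$ by (12). By Lemma 5(a),
$$\Lambda(U_2)-\Lambda(U_3)=\sum_{F\text{ leafless}}\bigl((1+3\eta)^{e(F)}-1\bigr)\,t(F,U_3)=O(\eta q)=O(\eta v).$$

Together, the three steps give $\Lambda(U)\ge-O(\eta v)-O_\eta(v^{9/8})$. Since $\eta$ is arbitrary, $\Lambda(U)\ge-o(v)$. Hence
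$$\rho(H,W)\ge1-(\kappa_H+o(1))\bigl(1-\tau(W)\bigr).$$
As $\kappa_H>0$, this gives the required lower bound on $m_H(\tau)$. $\square$
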